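\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Rank, parity and short sums of partition numbers]{Rank, parity and short sums of partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition number $p(n)$, the number of partitions of $n$ with even rank, and the $n$th coefficient of Ramanujan's mock theta function $f_3(q)$ have the same parity. We show that for almost all primes $d\equiv1\pmod{24}$, both parities occur among $d^{1/4+o(1)}$ explicitly given integers $n\leq d^{3/2+o(1)}$. More precisely, no pattern of parities on these integers is shared by more than a small proportion of the primes $d$. This gives an explicit set of $X^{5/6+o(1)}$ integers up to $X$ on which each parity has relative density at least $X^{-1/6-o(1)}$. We also prove a reciprocity law which yields congruences with only about $n^{1/6}$ terms.
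\end{abstract}

\section{Introduction}

Andrews and Kumar \cite{ak} recently proved that the third order mock theta function
\begin{align*}
f_3(q):=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}=:\sum_{n=0}^\infty\alpha(n)q^n
\end{align*}
satisfies
\begin{align}\label{ak}
f_3(q)=\frac1{(q;q)_\infty}-4\sum_{n=1}^\infty G(n)q^n.
\end{align}
Here $(A;q)_n:=\prod_{i=0}^{n-1}(1-Aq^i)$, and $G(n)$ counts certain two-color partitions of $n$, as well as the partitions of $n$ with positive odd rank. Let $p(n)$ be the number of partitions of $n$, and $N_e(n)$ the number of those with even rank. Then $\alpha(n)=p(n)-4G(n)$ and $N_e(n)=p(n)-2G(n)$, so that
\begin{align}\label{same}
\alpha(n)\equiv N_e(n)\equiv p(n)\pmod2.
\end{align}

What \eqref{ak} leaves undetermined is this common parity. Parkin and Shanks \cite{ps} conjectured that $p(n)$ is odd for half of all $n$. For a long time, each parity was only known to occur for a proportion of about $X^{-1/2}$ of the integers $n\leq X$; see \cite{nrs,bgs,os}. Wang \cite{wang} raised this proportion to $X^{-1/4}$, and it has since been raised to $X^{-1/5}$ (see \cite{multi}), in both cases up to logarithmic factors.

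A closely related problem is to name a small set of integers which must contain an odd value of $p(n)$ and an even one. It was studied by Eriksson \cite{eriksson}, Ono \cite{ono97}, and Cossaboom and Zhou \cite{cz}. Euler's recurrence involves about $n^{1/2}$ integers up to $n$, and Wang's congruences involve about $n^{1/4}$. The exponent $1/4$ also arises in the work of Ono and Swaminathan \cite{os} and of Ono \cite{ono26} on quadratic progressions. In the latter paper, the index of each parity is then located by means of a Hilbert class polynomial.

In this paper, we reach the exponent $1/6$. Let $\cU$ be the set of positive integers prime to $6$. Let $M\geq256$ be a power of two, and let $1\leq K\leq\sqrt M$. Put
\begin{align*}
\cP(M)&:=\{d\text{ prime}:\ d\equiv1\ (\mathrm{mod}\ 24),\ M^2/4<d\leq M^2\},\\
\cT(M,K)&:=\{3Mk-u^2:\ k\in\Z,\ 1\leq k\leq K,\ u\in\cU,\ u^2<3Mk\}.
\end{align*}
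The set $\cT(M,K)$ has at most $\sqrt{3M}K^{3/2}$ elements. They are all $\equiv-1\pmod{24}$ and less than $M^2/4$. By the \emph{pattern} of $d\in\cP(M)$ we mean the vector
\begin{align*}
\left(p\left(\frac{dm+1}{24}\right)\bmod2\right)_{m\in\cT(M,K)}.
\end{align*}
Our main result says that no pattern is common.

\begin{theorem}\label{main}
The number of primes in $\cP(M)$ having any given pattern is
\begin{align*}
O\left(M^2(\log M)^2K^{-1/7}\right),
\end{align*}
with an absolute implied constant.
\end{theorem}

The two constant patterns give the following consequence.

\begin{corollary}\label{cor}
Let $M$ be a large power of two, and put $K=(\log M)^{28}$ and $X=M^3K/8$.
\begin{enumerate}
\item[(i)] For all but a proportion $O(1/\log M)$ of the primes $d\in\cP(M)$, the function $p(n)$ takes both parities on
\begin{align*}
\cN_d:=\left\{\frac{dm+1}{24}:\ m\in\cT(M,K)\right\},
\end{align*}
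which is a set of $O\left(X^{1/6}(\log X)^{38}\right)$ integers in $[1,X]$.
\item[(ii)] The union $\cN$ of the sets $\cN_d$, $d\in\cP(M)$, has $X^{5/6+o(1)}$ elements, and for $r=0,1$,
\begin{align*}
\#\{n\in\cN:\ p(n)\equiv r\ (\mathrm{mod}\ 2)\}\gg\frac{\#\cN}{X^{1/6}(\log X)^{38}}.
\end{align*}
\end{enumerate}
Both statements also hold for $\alpha(n)$ and for $N_e(n)$.
\end{corollary}

To our knowledge, the exponent $1/6$ had not been reached on any explicit family of sets. We stress that $\cN$ is a thin set. Our result therefore falls short of improving the lower bound $X^{4/5-o(1)}$ for the number of \emph{all} $n\leq X$ with a given parity.

The mechanism behind Theorem \ref{main} can be seen in an exact identity. Define $c(N):=p((N+1)/24)$ if $(N+1)/24$ is a non-negative integer, and $c(N):=0$ for all other rational $N$.

\begin{theorem}\label{recip}
Let $M\geq8$ be a power of two and let $d>M$ be a prime. Then
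\begin{align}\label{recipeq}
\sum_{u\in\cU}c\left(d(M-u^2)\right)\equiv\sum_{u\in\cU}c\left(\frac{d-u^2}{M}\right)\pmod2.
\end{align}
\end{theorem}

For example, $M=32$ and $d=89$ give $p(115)+p(26)\equiv p(0)\pmod 2$, and indeed $p(115)=1064144451$ and $p(26)=2436$. The left-hand side of \eqref{recipeq} has $O(\sqrt M)$ terms, with indices up to $dM$. The right-hand side has only $O(1+\sqrt d/M)$ non-zero terms, and it has none for most $d\leq\delta M^2$ when $\delta$ is small. In that range we obtain congruences with about $n^{1/6}$ terms. If instead $d+M=w^2$ with $w\in\cU$ and $w<M/4$, then the right-hand side is $p(0)=1$.

Theorem \ref{recip} is a variant of Wang's congruence \cite[Proposition 3.1]{wang}, with one of his two primes replaced by a power of two. When its right-hand side is empty, it cannot detect odd values. The main work in Theorem \ref{main} is to recover the information that is lost. We do this by following the last pole to survive repeated use of the operator $U_2$, and pairing it with an Eisenstein series on a double cover of a modular curve.

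The rest of the paper is arranged as follows. Section \ref{pre} gathers the facts that we need about modular forms modulo $2$. Theorem \ref{recip} is proved in Section \ref{secrecip}. In Section \ref{secpole} we attach to each prime an invariant which is determined by its pattern. Section \ref{seccount} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. Two questions are raised in Section \ref{conc}.

\section{Preliminaries}\label{pre}

Fix a prime ideal $\mathfrak p$ above $2$ in the ring of algebraic integers. Its residue field $\F$ is an algebraic closure of $\F_2$. Unless we say otherwise, $q$-series have coefficients in $\F$. Let $x$ and $j$ be the reductions of $\eta(\tau)^8$ and of Klein's function $j(\tau)$, where $q=e^{2\pi i\tau}$. By Euler's pentagonal number theorem and Jacobi's identity for $\eta^3$,
\begin{align}\label{x}
x=\sum_{u\in\cU}q^{u^2/3},\qquad \frac1x=\sum_Nc(N)q^{N/3},\qquad \frac1j=x^3=\sum_{\substack{u>0\\ u\text{ odd}}}q^{u^2}.
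\end{align}

The following description of the Hecke translates of $1/x$ is proved in \cite[Section 2]{wang}, where our $q^{1/3}$ is called $q$.

\begin{lemma}\label{faber}
For a prime $d>3$, the series
\begin{align*}
F_d:=\sum_{N\in\Z}\left(c(dN)+c(N/d)\right)q^{N/3}=q^{-d/3}+\sum_{0<N<d}c(dN)q^{N/3}+O(q^{d/3})
\end{align*}
is an $\F_2$-linear combination of the powers $x^{-i}$ with $1\leq i\leq d$ and $i\equiv d\pmod{24}$.
\end{lemma}

In particular, if $d\equiv1\pmod{24}$, then $xF_d$ is a polynomial in $j$, and only $N\equiv-1\pmod{24}$ occur in $F_d$.

Let $\cU_0$ and $\cU_1$ consist of the $u\in\cU$ with $u\equiv\pm1$ and $u\equiv\pm3\pmod8$, respectively. Let $y$ be the reduction of $\sum_{n\geq1}\sigma(n)q^n$, where $\sigma(n)$ is the sum of the divisors of $n$.

\begin{lemma}\label{y}
We have $y^2+y=1/j$, and
\begin{align*}
xy^8=\sum_{u\in\cU_1}q^{u^2/3},\qquad x(y+1)^8=\sum_{u\in\cU_0}q^{u^2/3}.
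\end{align*}
\end{lemma}

\begin{proof}
The number $\sigma(n)$ is odd exactly when $n$ is a square or twice a square. With \eqref{x}, this gives $y^2+y=1/j$. By logarithmic differentiation, $y\,(q;q)_\infty=q\frac{d}{dq}(q;q)_\infty$, which is the part of $(q;q)_\infty=\sum_{u\in\cU}q^{(u^2-1)/24}$ with odd exponents. These exponents come from $u\in\cU_1$. Taking eighth powers gives the formula for $xy^8$, and adding $x$ gives the last formula.
\end{proof}

Let $a\geq3$ be odd and put $\Gamma:=\SL_2(\Z/a\Z)/\{\pm1\}$. The modular curve $X(a)$ has good reduction at $\mathfrak p$. Its reduction $\cX$ is a smooth connected projective curve over $\F$, and $q$-expansion embeds $\F(\cX)$ in $\F((q^{1/a}))$. We use the following standard facts; see Igusa \cite{igusa}, Katz \cite[Chapters 1 and 2]{katz}, and Katz and Mazur \cite[Chapters 10 and 12]{km}.

\begin{enumerate}
\item[(A)] The extension $\F(\cX)/\F(j)$ is Galois with group $\Gamma$. There are $|\Gamma|/a$ points above $j=\infty$, the cusps. The expansions of $g\in\F(\cX)$ at the cusps, in the local parameter $q^{1/a}$, are its conjugates $g^\gamma$.
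\item[(B)] There are $|\Gamma|/12$ points above $j=0$, the supersingular points, and $j$ vanishes to order $12$ at each. The differential $dq/q=dj/j$ has simple poles at the cusps, double zeros at the supersingular points, and no other zeros or poles.
\item[(C)] Let $g$ be a modular function on $\Gamma(a)$, holomorphic on the upper half-plane, such that every $g|\gamma$ has $\mathfrak p$-integral algebraic coefficients. Then its reduction lies in $\F(\cX)$ and is regular outside the cusps, and $\gamma$ sends it to the reduction of $g|\gamma$.
\item[(D)] Let $g$ be a holomorphic modular form of weight $2$ on $\Gamma_0(a)$ with $\mathfrak p$-integral algebraic coefficients. Then its reduction lies in $\F(\cX)$ and is fixed by $\Gamma_0(a)$. Its only possible poles are at the supersingular points, and they have order at most $2$.
\end{enumerate}
In (D), the function is the quotient of the form by the square of the Hasse invariant, which has $q$-expansion $1$ and simple zeros.

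Let $\cY$ be the curve with function field $\F(\cX)(y)$. We call a point of $\cY$ a cusp, or supersingular, if its image on $\cX$ is.

\begin{lemma}\label{cover}
The map $\cY\to\cX$ has degree two and is ramified exactly at the supersingular points. A differential of order $r$ at such a point of $\cX$ has order $2r+10$ on $\cY$. The function $y$ has poles of order $12$ at these points of $\cY$, and no other poles. The extension $\F(\cY)/\F(j)$ is Galois with group $\Gamma\times\Z/2\Z$, where the second factor acts by $y\mapsto y+1$.
\end{lemma}

\begin{proof}
The equation $y^2+y=1/j$ shows that $y$ is regular, and the cover is unramified, wherever $j\neq0$. Let $t$ be a local parameter at a supersingular point of $\cX$. By (B), $1/j$ has a pole of order $12$ there, and $d(1/j)=(1/j)\,dq/q$ has a pole of order $10$. So the lowest odd power of $t$ in $1/j$ is $t^{-9}$. Adding a suitable combination of $t^{-6}$ and $t^{-5}$ to $y$, we obtain an Artin--Schreier equation whose right-hand side has a pole of order exactly $9$. Hence the point is ramified, with different exponent $10$ \cite[Proposition 3.7.8]{st}. The remaining assertions follow.
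\end{proof}

Thus $\cY$ has $2|\Gamma|/a$ cusps and $|\Gamma|/12$ supersingular points, and $dq/q$ has order $14$ at the latter.

Finally, let $\mathcal C$ be the Cartier operator on the differentials of $\cY$ \cite{serre}. It commutes with automorphisms, and in any local parameter $t$ it is given by
\begin{align}\label{cartier}
\mathcal C\left(\sum_ib_it^i\frac{dt}t\right)=\sum_ib_{2i}^{1/2}t^i\frac{dt}t.
\end{align}
Define $U$ on $\F(\cY)$ by $\mathcal C(g\,dq/q)=(Ug)\,dq/q$. This is the usual geometric form of the operator $U_2$. Since $a$ is odd, it acts on the expansion at every cusp by
\begin{align}\label{U}
\sum_ib_iq^{i/a}\longmapsto\sum_ib_{2i}^{1/2}q^{i/a}.
\end{align}

\section{A reciprocity law for the partition function}\label{secrecip}

\begin{proof}[Proof of Theorem \ref{recip}]
If $i$ is odd, then $x^{-i}$ involves only powers $q^{N/3}$ with $N$ odd. By repeated squaring, $x^{-i}$ has constant term zero for every $i\geq1$. Hence, by Lemma \ref{faber}, the product
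\begin{align*}
F_d\cdot x\cdot x^{-M}=F_d\cdot\sum_{u\in\cU}q^{u^2/3}\cdot\sum_rc(r)q^{Mr/3}
\end{align*}
has constant term zero. This constant term is a sum over the solutions of $N+u^2+Mr=0$, where $q^{N/3}$ is a term of $F_d$. The solutions with $N=-d$ give the right-hand side of \eqref{recipeq}. If $N>0$, then $r=-1$ and $N=M-u^2<d$, so these solutions give the left-hand side.
\end{proof}

\section{The last pole and an Eisenstein series}\label{secpole}

From now on, $M$ and $K$ are as in Theorem \ref{main}. Let $\ell>100$ be a prime with $\ell\equiv3\pmod4$, and put $a=\ell^2$.

For $d\in\cP(M)$, consider the integers $w$ with
\begin{align}\label{w}
w\equiv1\ (\mathrm{mod}\ 4),\qquad 3\nmid w,\qquad w^2<ad.
\end{align}
The map $w\mapsto|w|$ identifies them with the $u\in\cU$ satisfying $u^2<ad$. Let $h=h(d)$ be the largest power of two which divides one of the numbers $ad-w^2$. Let $\cW(d)$ be the set of $w$ in \eqref{w} with $h\mid ad-w^2$. For $w\in\cW(d)$ we write
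\begin{align}\label{k}
ad=w^2+3hk_w,
\end{align}
so that $k_w$ is an odd positive integer.

\begin{lemma}\label{last}
We have $h>\sqrt{ad}$, and $\cW(d)$ has the form $\{w\}$ or $\{w,w+h\}$.
\end{lemma}

\begin{proof}
Since $ad\equiv1\pmod8$, there is a $2$-adic integer $s\equiv1\pmod4$ with $s^2=ad$. For $w\equiv1\pmod4$ we have $v_2(ad-w^2)=v_2(w-s)+1$. Put $R=\sqrt{ad}$, which is irrational, and let $2^i<R<2^{i+1}$. The interval $(-R,R)$ contains two consecutive members of the class $s\bmod2^i$, and one of them is prime to $3$. Hence $h\geq2^{i+1}>R$. The members of $\cW(d)$ are all congruent to $s+h/2$ modulo $h$, and they lie in an interval of length less than $2h$.
\end{proof}

Let $H:=(\Z/\ell\Z)^\times/\{\pm1\}$, a group of odd order $(\ell-1)/2$. We call $d\in\cP(M)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $d+3Mk$ is not a square for any integer $1\leq k\leq K$,
\item[(b)] $2a\,h(d)\leq MK$, and
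\item[(c)] no member of $\cW(d)$ is divisible by $\ell$.
\end{enumerate}
For such $d$, each $k_w$ is prime to $\ell$, and we define an element of the group ring by
\begin{align}\label{I}
I(d):=\sum_{w\in\cW(d)}\ \sum_{\substack{mm'=k_w\\ m,m'>0}}[m/m']\in\F_2[H].
\end{align}
We shall see that the pattern of $d$ essentially determines $I(d)$. First we compute some expansions at the cusps.

\begin{lemma}\label{expansions}
Let $F=\sum_NF(N)q^{N/3}$ be a series such that $xF\in\F_2[j]$. Then $\Psi:=F(q^a)x(q)$ belongs to $\F(\cX)$, is regular outside the cusps, and is fixed by $\Gamma_0(a)$. For $\gamma\in\SL_2(\Z)$, the two conjugates of $\Psi y^8$ lying above $\gamma$ are
\begin{align}\label{conj}
\xi\sum_N\sum_{u\in\cU_i}\zeta^NF(N)q^{(aN+b^2u^2)/(3b^2)},\qquad i=0,1.
\end{align}
Here $\xi,\zeta\in\F^\times$ and $b\in\{1,\ell,\ell^2\}$ depend only on $\gamma$, and $b=1$ exactly when $\gamma\in\Gamma_0(a)$.
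\end{lemma}

\begin{proof}
Choose a polynomial $Q$ with integer coefficients such that $xF=Q(j)$. Then $\Psi$ is the reduction of
\begin{align*}
\widetilde\Psi(\tau):=Q(j(a\tau))\frac{\eta(\tau)^8}{\eta(a\tau)^8}.
\end{align*}
Since $a\equiv1\pmod3$, this is a modular function on $\Gamma_0(a)$, and it is holomorphic on the upper half-plane. Write
\begin{align*}
\begin{pmatrix}a&0\\0&1\end{pmatrix}\gamma=\gamma'\delta,\qquad\gamma'\in\SL_2(\Z),\qquad\delta=\begin{pmatrix}a/b&\beta\\0&b\end{pmatrix},
\end{align*}
where $b$ is a positive divisor of $a$. Then $a/b$ is the greatest common divisor of $a$ and the lower left entry of $\gamma$, so $b=1$ exactly when $\gamma\in\Gamma_0(a)$. The form $\eta^8$ has weight $4$ and a cubic character. Therefore $\widetilde\Psi(\gamma\tau)$ is a cube root of unity times
\begin{align*}
b^4\,\eta(\tau)^8\,\frac{Q(j(\delta\tau))}{\eta(\delta\tau)^8}.
\end{align*}
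This has $\mathfrak p$-integral coefficients, and $\delta\tau=a\tau/b^2+\beta/b$. The lemma now follows from (C) and Lemma \ref{y}.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{key}
Let $d,d'\in\cP(M)$ be admissible primes with the same pattern, and suppose that $h(d)\geq h(d')$. Put
\begin{align*}
I:=\begin{cases}I(d)+I(d')&\text{if }h(d)=h(d'),\\ I(d)&\text{if }h(d)>h(d').\end{cases}
\end{align*}
Then $\psi(I)=0$ for every non-trivial character $\psi:H\to\F^\times$.
\end{lemma}

\begin{proof}
Write $h=h(d)=2^v$. Since $h>\sqrt{ad}>M$, we have $M\mid h$ and $v\geq7$. Apply Lemma \ref{expansions} to $F=F_d+F_{d'}$, and put
\begin{align*}
g_i:=U^i(\Psi y^8),\qquad\omega_i:=g_i\,\frac{dq}q=\mathcal C^i\omega_0.
\end{align*}

\emph{Step 1: for $i\geq7$, the differential $\omega_i$ is regular outside the cusps.}
Away from the cusps, $\omega_0$ can only have poles at supersingular points. By Lemma \ref{cover}, these have order at most $8\cdot12-14=82$. The residue of $\omega_0$ at such a point equals the residue of its trace on $\cX$, because the point is totally ramified. That trace is
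\begin{align*}
\left(y^8+(y+1)^8\right)\Psi\,\frac{dq}q=\Psi\,\frac{dq}q,
\end{align*}
which is regular there. So the residue is zero. By \eqref{cartier}, $\mathcal C$ preserves regularity and the vanishing of a residue, and it sends a pole of order $r$ to one of order at most $(r+1)/2$. After seven steps at most a simple pole remains, and it has residue zero.

\emph{Step 2: the poles at the cusps.}
An exponent in \eqref{conj} can be non-positive only for $N=-d$ or $N=-d'$. For $N=-d$ it equals
\begin{align*}
-\frac{ad-(bu)^2}{3b^2},
\end{align*}
which is never zero. If it is negative, then by \eqref{U} the term survives $U^v$ exactly when $bu=|w|$ for some $w\in\cW(d)$, and it never survives $U^{v+1}$. By (c), the equation $bu=|w|$ forces $b=1$. The same holds for $N=-d'$ if $h(d')=h$. If $h(d')<h$, then no term with $N=-d'$ and a negative exponent survives $U^v$.

Hence every conjugate of $g_{v+1}$ has only positive exponents. So do the conjugates of $g_v$ above $\gamma\notin\Gamma_0(a)$. For $\gamma\in\Gamma_0(a)$, the sum of the two conjugates of $g_v$ above $\gamma$ is
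\begin{align}\label{polar}
U^v\Psi=\sum_wq^{-k_w}+O(q),
\end{align}
where $w$ runs over $\cW(d)$, and also over $\cW(d')$ if $h(d')=h$.

\emph{Step 3: $g_{v+1}=0$.}
We claim that every conjugate of $g_{v+1}$ is $O(q)$. Recall that only $N\equiv-1\pmod{24}$ occur in $F$. If $b=1$ or $b=\ell$, then the exponents in \eqref{conj} are integers, and the claim follows from Step 2. If $b=a$, then these exponents are $(N+au^2)/(3a)$. A term $q^{\kappa/a}$ of the corresponding conjugate of $g_{v+1}$, with $0<\kappa<a$, must come from
\begin{align*}
N=6h\kappa-au^2=3Mk-(\ell u)^2,\qquad k:=2h\kappa/M.
\end{align*}
Here $k$ is an integer, and $1\leq k\leq K$ by (b). By (a), $N$ is neither $-d$ nor $-d'$. If $N>0$, then $N\in\cT(M,K)$ and $N<\min(d,d')$. In that case
\begin{align*}
F(N)=c(dN)+c(d'N)=0,
\end{align*}
because the patterns agree. This proves the claim.

So $g_{v+1}$ vanishes to order at least $a$ at each of the $2|\Gamma|/a$ cusps of $\cY$. By Step 1, its only possible poles have order at most $14$ and lie at the $|\Gamma|/12$ supersingular points. As $14|\Gamma|/12<2|\Gamma|$, we conclude that $g_{v+1}=0$.

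\emph{Step 4: the residue theorem.}
Lift $\psi$ to a non-trivial Dirichlet character $\widetilde\psi$ modulo $\ell$ of odd order. The Eisenstein series
\begin{align*}
\sum_{k=1}^\infty\left(\sum_{mm'=k}\widetilde\psi(m)\overline{\widetilde\psi(m')}\,m\right)q^k
\end{align*}
is a holomorphic modular form of weight $2$ on $\Gamma_0(\ell^2)$ \cite[Section 4.6]{ds}. Let $E=\sum_k E(k)q^k$ be its reduction, and consider the differential $E\omega_v$ on $\cY$.

By (D), $E$ has at most a double pole at a supersingular point of $\cX$. In characteristic two, the same is then true of $dE$. By Lemma \ref{cover}, $dE$ is therefore \emph{regular} at the corresponding point of $\cY$. Let $t$ be a local parameter at that point of $\cY$. It follows that every negative power of $t$ in $E$ is even. On the other hand, $\omega_v$ is regular there by Step 1, and $\mathcal C\omega_v=0$ by Step 3. So $\omega_v/dt$ contains only even, non-negative powers of $t$. Consequently $E\omega_v$ has residue zero at every supersingular point.

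All other poles of $E\omega_v$ are cusps, so its residues at the cusps add up to zero. The residue at a cusp is the constant term of the corresponding conjugate of $Eg_v$, and each cusp corresponds to $a$ elements of $\Gamma\times\Z/2\Z$. Thus the constant terms of all the conjugates of $Eg_v$ add up to zero.

The conjugates of $E$ have no negative exponents. By Step 2, only $\gamma\in\Gamma_0(a)$ contribute, and these fix $E$. Their number in $\Gamma$ is $\ell^3(\ell-1)/2$, which is odd. Hence \eqref{polar} gives $\sum_wE(k_w)=0$. Since each $k_w$ is odd, this sum is $\psi(I)$.
\end{proof}

\section{Primes with a given pattern}\label{seccount}

\begin{proof}[Proof of Theorem \ref{main}]
The theorem is trivial for bounded $K$. So we may choose a prime $\ell\equiv3\pmod4$ with
\begin{align*}
\ell>100,\qquad 2\ell^{7/2}\leq K,\qquad\ell\gg K^{2/7}.
\end{align*}
Then $\ell\leq M^{1/7}$. Put
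\begin{align*}
Z:=\ell M,\qquad B:=M^2(\log M)^2\ell^{-1/2}.
\end{align*}
We have to show that $O(B)$ primes share a given pattern.

Each $d\in\cP(M)$ and each $w\in\cW(d)$ give a triple $(h,w,k)$ with $k=k_w$. By \eqref{k}, the triple determines $d$. By Lemma \ref{last},
\begin{align}\label{triple}
|w|<Z,\qquad0<k<Z^2/h,\qquad k<Z,\qquad w^2+3hk\equiv0\pmod{\ell^2}.
\end{align}
There are $O(\log M)$ possible values of $h$. For given $h$ and $w$, the integer $k$ lies in one class modulo $\ell^2$. For given $h$ and $k$, the integers $w$ prime to $\ell$ lie in at most two classes modulo $\ell^2$. Since $Z^2/\ell^2=M^2$, we obtain the following principle.

\smallskip
$(*)$ \emph{If $k$ is restricted to a set of $O(\rho Z)$ values, then there are $O(\rho M^2\log M)$ triples with $\ell\nmid w$.}
\smallskip

We now discard, in turn, six sets of primes $d$. Each has size $O(B)$.

\begin{enumerate}
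\item Those for which $d+3Mk$ is a square for some $1\leq k\leq K$. There are $O(MK)=O(M^{3/2})$ of them.

\item Those for which $\ell\mid w$ for some $w\in\cW(d)$. There are $O\left((Z/\ell)(Z/\ell^2)\log M\right)$ such triples.

\item Those for which $h>Z\sqrt\ell$. Then $k<Z/\sqrt\ell$, and $(*)$ applies.

\item Those for which some $k_w$ has more than $\sqrt\ell$ divisors. There are $O(Z\log Z/\sqrt\ell)$ such integers below $Z$, and $(*)$ applies.

\item Those for which some $k_w$ has a divisor $m>1$ with $m\equiv\pm1\pmod\ell$. There are $O(Z\log Z/\ell)$ such integers below $Z$, and $(*)$ applies.

\item Those for which $\cW(d)=\{w,w'\}$ with $w'=w+h$, and $k_{w'}=mm'$ with $m\equiv\pm k_wm'\pmod\ell$.
\end{enumerate}

To count the last set, note that $m^2\equiv\pm k_wk_{w'}\pmod\ell$. By \eqref{triple}, this gives $(3hm)^2\equiv\pm(ww')^2\pmod\ell$. As $-1$ is not a square modulo $\ell$, and $3hmm'\equiv-w'^2\pmod\ell$, we get
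\begin{align*}
w'(w'-h)\equiv\pm3hm,\qquad m'(w'-h)\equiv\pm w'\pmod\ell.
\end{align*}
Let $\mu:=\min(m,m')\leq\sqrt Z$, which is prime to $\ell$. For given $h$ and $\mu$, these congruences confine $w'$ to at most six classes modulo $\ell$. Once $w'$ is also given, $k_{w'}$ lies in one class modulo $\mu\ell^2$, and $\mu\ell^2\leq Z$. Hence the number of triples $(h,w',k_{w'})$ is
\begin{align*}
\ll\log M\sum_{\mu\leq\sqrt Z}\frac Z\ell\cdot\frac Z{\mu\ell^2}\ll\frac{M^2(\log M)^2}{\ell}\leq B.
\end{align*}

Let $d$ be a remaining prime. It is admissible, since $2ah\leq2\ell^{7/2}M\leq MK$. By (4), $I(d)$ has at most $2\sqrt\ell$ non-zero coefficients. Let $w$ be the least member of $\cW(d)$, and put $k(d):=k_w$. We claim that
\begin{align}\label{coeff}
\text{the coefficient of $[k(d)]$ in $I(d)$ is $1$.}
\end{align}
Indeed, if $mm'=k_w$ and $[m/m']=[k_w]$, then $m'^2\equiv\pm1\pmod\ell$. So $m'\equiv\pm1\pmod\ell$, and $m'=1$ by (5). By (6), a second member of $\cW(d)$ contributes nothing to this coefficient.

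Now let $d,d'$ be remaining primes with the same pattern, with $h(d)\geq h(d')$, and let $I$ be as in Lemma \ref{key}. Since $H$ has odd order, Fourier inversion over $\F$ shows that all coefficients of $I$ are equal. At most $4\sqrt\ell<(\ell-1)/2$ of them are non-zero, so $I=0$. But $I(d)\neq0$ by \eqref{coeff}. Therefore $h(d)=h(d')$ and $I(d)=I(d')$.

Thus $I(d)$ is the same for all remaining primes with the given pattern. By \eqref{coeff}, their values $k(d)$ lie in at most $4\sqrt\ell$ classes modulo $\ell$. This leaves $O(Z/\sqrt\ell)$ values, and $(*)$ shows that there are $O(B)$ such primes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, only $O(M^2/(\log M)^2)$ primes have a constant pattern, whereas $\#\cP(M)\asymp M^2/\log M$. Each $\cN_d$ lies in $[1,X]$, and
\begin{align*}
M^{1/2}\ll\#\cN_d=\#\cT(M,K)\ll M^{1/2}K^{3/2}\ll X^{1/6}K^{4/3}\ll X^{1/6}(\log X)^{38}.
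\end{align*}
This proves (i). For $n\in\cN_d$, the prime $d$ is the largest prime factor of $24n-1$. So the sets $\cN_d$ are disjoint, and (ii) follows from (i). The last assertion follows from \eqref{same}.
\end{proof}

\section{Concluding Remarks}\label{conc}

The exponent $1/6$ comes from a simple balance. The theta series $x$ has about $\sqrt d$ terms below the order of the pole of $F_d$. So $U^e$ usually removes all the poles of their product once $2^e$ is a little larger than $\sqrt d$. The first coefficients of what remains are sums of about $d^{1/4}$ partition numbers, with indices up to about $d^{3/2}$. The price is that the multipliers $m$ must lie in the thin set $\cT(M,K)$. This leads to the following question.

\emph{Does each parity of $p(n)$ occur for at least $X^{5/6-o(1)}$ integers $n\leq X$?}

The two sides of \eqref{recipeq} count partitions of integers of very different sizes. By \eqref{same}, they may also be read as counting partitions with even rank.

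\emph{Is there an involution which explains Theorem \ref{recip}?}

\end{document}
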